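\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{prothm}{Theorem (Prototype)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\bH}{{\bf H}}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ut}{\tilde{\mathfrak u}}
\newcommand{\qq}{\mathfrak q}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

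\title[Variations of mixed Hodge structures over non-K\"ahler manifolds]
{Constructions of variations of mixed Hodge structures over arbitrary compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Kasuya's construction of real variations of mixed Hodge structures from compact K\"ahler manifolds to all compact complex manifolds, with no density assumption on the monodromy, and we show that it is an equivalence of categories. For unipotent variations the governing Lie algebra is always quadratically presented, with relations given by Bott--Chern cohomology. As a consequence, every compact complex manifold has the same category of unipotent variations as some projective manifold.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $M$ is a compact connected complex manifold. A {\em real variation of mixed Hodge structure} ($\R$-VMHS) over $M$ consists of a real local system ${\bf E}$, an increasing filtration ${\bf W}_\ast$ by local subsystems, and a decreasing filtration ${\bf F}^\ast$ of ${\bf E}\otimes\mathcal O_M$ by holomorphic subbundles. These must satisfy Griffiths transversality and induce on each $Gr^{\bf W}_k{\bf E}$ a real variation of Hodge structure ($\R$-VHS) of weight $k$. The variation is {\em unipotent} if all the $Gr^{\bf W}_k{\bf E}$ are constant.

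Kasuya \cite{K1} constructs $\R$-VMHSs from representations of the Lie algebra dual to a $1$-minimal model. He assumes that $M$ is K\"ahler, and he starts from an $\R$-VHS whose monodromy is Zariski-dense in the group of its polarization. Our purpose is to remove both assumptions.

\subsection{Prototype}
We begin with unipotent variations. Put
\[
\V_1=\ker d\cap\ker d^c\cap A^1(M,\R).
\]
This is the space of real parts of closed holomorphic $1$-forms. Let $\V_2\subset\bigwedge^2\V_1$ consist of the elements whose product in $A^2(M,\R)$ is $dd^c$-exact. Let $\qq=\qq(M)$ be the free pronilpotent Lie algebra on $\V_1^\ast$, divided by the closed ideal generated by $\V_2^\perp\subset\bigwedge^2\V_1^\ast$. If $M$ is K\"ahler, $\qq$ is dual to the $1$-minimal model of $M$ \cite{DGMS,Mor}. In general it is not.

Suppose $\qq$ carries an $\R$-mixed Hodge structure. As in \cite{K1}, a {\em mixed Hodge $\qq$-representation} is a finite-dimensional $\R$-mixed Hodge structure $(V,W_\ast,F^\ast)$ with a continuous Lie homomorphism $\Omega:\qq\to\End(V)$ that is a morphism of mixed Hodge structures.

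\begin{prothm}
Let $M$ be any compact connected complex manifold.
\begin{enumerate}
\item Each probability measure on $M$ determines an $\R$-mixed Hodge structure on $\qq$, Maurer--Cartan forms $\omega_\R\in A^1(M,\qq)$ and $\omega_\C\in F^0A^1(M,\qq_\C)$, and $a\in\exp A^0(M,\qq_\C)$ with $\omega_\C=a^{-1}da+a^{-1}\omega_\R a$, such that
\[
(V,W_\ast,F^\ast,\Omega)\longmapsto\bigl(M\times V,\ d+\Omega(\omega_\R),\ W_\ast,\ \Omega(a)F^\ast\bigr)
\]
is a tensor equivalence from mixed Hodge $\qq$-representations to unipotent $\R$-VMHSs over $M$.
\item Let $B$ be a smooth projective model of the algebraic reduction of $M$, and put $2l=\dim\V_1-b_1(B)$. Then $\qq(M)\cong\qq(B)\times\R^{2l}$. For any abelian variety $J$ of dimension $l$, the tensor categories of unipotent $\R$-VMHSs over $M$ and over $B\times J$ are equivalent.
\end{enumerate}
\end{prothm}

\begin{corollary}\label{algzero}
If every meromorphic function on $M$ is constant, then every unipotent $\R$-VMHS over $M$ has abelian monodromy.
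\end{corollary}

Part (1) says that all obstructions beyond the quadratic one vanish. Over a K\"ahler manifold this comes from the $dd^c$-Lemma. In general that lemma is false, and the forms in $\V_1$ need not be pulled back from a torus (Example \ref{irr}). Our substitute is the following theorem, whose proof is the main work of the paper.

\begin{theorem}\label{indep}
Let $\alpha_1,\dots,\alpha_l$ be closed holomorphic $1$-forms on $M$ with $\alpha_1\wedge\dots\wedge\alpha_l\not\equiv0$. Then the $l^2$ forms $\alpha_i\wedge\bar\alpha_j$ are linearly independent in the Bott--Chern group $H^{1,1}_{BC}(M)$.
\end{theorem}

\subsection{Main construction}
Let $\PP$ be a full subcategory of the category of finite direct sums of polarizable $\R$-VHSs over $M$. We assume that $\PP$ contains the constant variations and is closed under sums, tensor products, duals and subobjects. For example, $\PP$ may be generated by any one polarized $\R$-VHS, or it may contain them all. In Section \ref{prelim} we attach to $\PP$ the following objects:
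\begin{itemize}
\item a pro-reductive group $T$;
\item a quadratically presented Lie algebra $\qq$ with a $T$-action, generated by the dual $\hh$ of a space of twisted $1$-forms;
\item for each mixed Hodge $T$-module $V$, a flat bundle $(\bH_V,D)$ with filtrations ${\bf W}_\ast$ and ${\bf F}^\ast$.
\end{itemize}
A {\em mixed Hodge $(T,\uu)$-representation} is a mixed Hodge $T$-module $V$ with a $T$-equivariant mixed Hodge representation $\Omega:\uu\to\End(V)$.

\begin{theorem}\label{main}
For any $M$ and $\PP$ there is a canonical graded quotient $\uu$ of $\qq$, with $\uu/[\uu,\uu]=\hh$, which has the following property. Each probability measure on $M$ determines an $\R$-mixed Hodge structure on $\uu$, a real Maurer--Cartan form $\omega_\R\in A^1(\uu)$, a Maurer--Cartan form $\omega_\C\in F^0A^1(\uu)$, and $a\in\exp A^0(\uu)$ with $\omega_\C=a^{-1}Da+a^{-1}\omega_\R a$, such that
\[
(V,\Omega)\longmapsto\bigl(\bH_V,\ D+\Omega(\omega_\R),\ {\bf W}_\ast,\ \Omega(a){\bf F}^\ast\bigr)
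\]
is a tensor equivalence from mixed Hodge $(T,\uu)$-representations to the $\R$-VMHSs over $M$ whose graded pieces lie in $\PP$.

Under the assumptions of \cite{K1}, $T$ and $\uu=\qq$ are the group and the Lie algebra used there.
\end{theorem}

Taking $\PP$ as large as possible, we obtain every graded-polarizable $\R$-VMHS over $M$.

\begin{remark}[Earlier work]
Over K\"ahler and algebraic manifolds, classifications of this kind are known. Hain and Zucker \cite{HZ} treated unipotent variations. Pridham \cite[Theorem 8.6]{Pri} and Hain \cite{Ha} treated the general case by relative completions of $\pi_1$. Kasuya gave explicit representatives in \cite{K1,K2}. The Tannakian point of view that we use is developed in \cite{Ara,DE,Jac}.

Goncharov \cite{Gon} describes $\R$-VMHSs by differential forms satisfying Maurer--Cartan equations, and Lemma \ref{triple} below is a variant of that description. Normalization by a volume form occurs in \cite{Gon} and \cite{K1}. Corollary \ref{algzero} is a non-K\"ahler counterpart of Campana's results \cite{Cam} on nilpotent quotients of K\"ahler groups.

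As far as we know, the statements above are new for general compact complex manifolds. The completions of $\pi_1$ used in the K\"ahler case give the wrong Lie algebra here (Example \ref{kod}), and the monodromy of a polarized $\R$-VHS need not be reductive (Example \ref{inoue}).
\end{remark}

\begin{remark}
We prove $\uu=\qq$ for unipotent variations over every $M$, and in the setting of \cite{K1}. We do not know whether $\uu=\qq$ for every $M$ and every $\PP$. We also do not claim that our normalization of the Hodge filtration on $\uu$ coincides with that of \cite{K1}.
\end{remark}

\subsection{Arrangement of the paper}
Section \ref{prelim} contains the preliminaries. We construct $\uu$ in Section \ref{lie} and prove Theorem \ref{main} in Section \ref{constr}. Section \ref{forms} proves Theorem \ref{indep} and is independent of the preceding sections. Section \ref{unip} deduces Theorem (Prototype) and gives examples.

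\section{Variations over compact complex manifolds}\label{prelim}
\subsection{Pluriharmonic sections}
For $\bH\in\PP$, let $A^\ast(\bH)$ be the space of smooth forms with values in $\bH_\C$. Write the flat connection as $D=\partial+\theta+\bar\partial+\bar\theta$, where $\theta$ is the Higgs field. We bigrade $A^\ast(\bH)$ by the sum of the form type and the Hodge type. Then $D'=\partial+\bar\theta$ and $D''=\bar\partial+\theta$ are anticommuting differentials of types $(1,0)$ and $(0,1)$. Put
\[
\HH^1(\bH)=\ker D'\cap\ker D''\cap A^1(\bH).
\]
The next lemma rests on the argument for Griffiths' theorem of the fixed part \cite{Gri}.

\begin{lemma}\label{liou}
Let $s,s'\in A^0(\bH)$.
\begin{enumerate}
\item If $D'D''s=0$, then every Hodge component of $s$ is flat. In particular this holds if $s$ is flat.
\item If $\beta=D's+D''s'$ lies in $\HH^1(\bH)$, then $s$ and $s'$ are flat and $\beta=0$.
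\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $D'D''$ is homogeneous, we may assume that $s$ has pure type. Restrict to a holomorphic disc with coordinate $\tau$. Let $\nabla=\partial+\bar\partial$, which is unitary for the Hodge metric, and write $\theta=\Theta\,d\tau$ and $\bar\theta=\Theta^\ast d\bar\tau$. The equations $D'D''s=D''D's=0$ give
\[
\nabla_\tau\nabla_{\bar\tau}s=\Theta^\ast\Theta s,\qquad \nabla_{\bar\tau}\nabla_\tau s=\Theta\Theta^\ast s.
\]
Hence
\[
\partial_\tau\partial_{\bar\tau}|s|^2=|\nabla_\tau s|^2+|\nabla_{\bar\tau}s|^2+|\Theta s|^2+|\Theta^\ast s|^2 .
\]
So $|s|^2$ is plurisubharmonic on $M$, and therefore constant. The right side then vanishes, and $Ds=0$. For the last claim, note that $D'D''=D'D$.

(2) Applying $D''$ and $D'$ to $\beta$ gives $D''D's=0$ and $D'D''s'=0$. Now use (1).
\end{proof}

\subsection{The group $T$ and the Lie algebra $\qq$}
Orthogonal complements show that $\PP$ is semisimple. Taking fibres at a point $x$ identifies $\PP$ with the representations of a real pro-reductive group $G$. We use this identification freely, also for pro-objects. A form with values in a pro-object is a compatible system of forms with values in its finite-dimensional quotients.

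The constant variations give a surjection from $G$ onto the Deligne torus $\mathbb S$. Let $T$ be its kernel. The Hodge structures at $x$ split the surjection, so $G=T\rtimes\mathbb S$. Conjugation by $\mathbb S$ gives $\R[T]$ a Hodge structure of weight $0$.

By Lemma \ref{liou}, the flat sections of $\bH$ span its largest constant subobject. Thus $H^0(M,\bH)=\bH_x^T$. This subobject has a unique complement in $\PP$.

Fix a probability measure $\mu$ on $M$. Define $p:A^0(\bH)\to H^0(M,\bH_\C)$ by projecting to the constant part and integrating against $\mu$. The map $p$ is real, preserves types, and is the identity on flat sections. It commutes with all flat linear maps $\bH_\C\to\bH'_\C$. Indeed, the real flat maps form a Hodge structure $K$, and evaluation $K\otimes\bH\to\bH'$ is a morphism in $\PP$.

Since $\PP$ is semisimple, there are a pro-object $\hh$ of weight $-1$ and a real form $\alpha\in\HH^1(\hh)^{0,0}$ such that
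\begin{equation}\label{univ}
\Hom(\hh,\bH)\longrightarrow\HH^1(\bH)^{0,0}_\R,\qquad f\longmapsto f(\alpha)
\end{equation}
is bijective for every $\bH\in\PP$.

{\em A flat complex linear map $\hh_\C\to\bH_\C$ which kills $\alpha$ is zero.} To see this, note that the maps of this kind which factor through a given finite-dimensional quotient of $\hh$ form the complexification of a Hodge structure $K$. The resulting morphism $\hh\to\bH\otimes K^\ast$ kills $\alpha$, so it vanishes by \eqref{univ}.

\begin{definition}
Let $\mathfrak r\subset\bigwedge^2\hh$ be the smallest subobject modulo which $[\alpha,\alpha]$ is $D'D''$-exact. Let $\qq$ be the free pronilpotent Lie algebra on $\hh$, divided by the closed ideal generated by $\mathfrak r$.
\end{definition}

The subobject $\mathfrak r$ exists because $\bH\mapsto A^2(\bH)/D'D''A^0(\bH)$ is an exact functor. If $\PP$ consists of the constant variations, then $T=1$, $\hh=\V_1^\ast$, and $\qq$ is the Lie algebra of the introduction.

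\subsection{Deligne's splitting}
The superscript $--$ will denote the sum of the components of type $(p,q)$ with $p<0$ and $q<0$. We use the following facts from \cite{De1} and \cite[Section 2]{CKS}.

Let $V$ be an $\R$-mixed Hodge structure, and let $H=Gr^WV$, with Hodge filtration $F_{sp}$. There is a unique splitting $e:H_\C\to V_\C$ of $W_\ast$ such that
\[
e(F_{sp})=F\qquad\text{and}\qquad g:=\bar e^{-1}e\in1+\End(H_\C)^{--}.
\]
It is functorial, compatible with tensor products, and smooth in $F$. The functor $V\mapsto(H,g)$ is a tensor equivalence onto the pairs with $\bar g=g^{-1}$. The splitting $eg^{-1/2}$ is real. We use it to identify $V$ with $H$, and then $F=g^{1/2}F_{sp}$.

Following \cite{K1}, a $T$-module $V$ with a mixed Hodge structure is called {\em mixed Hodge} if $V\to V\otimes\R[T]$ is a morphism of mixed Hodge structures. By Deligne's equivalence, this amounts to an object $\bH_V\in\PP$ with fibre $V$, together with a flat section $g_V$ of $1+\End(\bH_{V,\C})^{--}$ such that $\bar g_V=g_V^{-1}$. We give $\bH_V$ its weight filtration ${\bf W}_\ast$ and the filtration ${\bf F}^\ast=g_V^{1/2}{\bf F}^\ast_{sp}$.

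Let $\mathrm{VMHS}(\PP)$ be the category of $\R$-VMHSs whose graded pieces lie in $\PP$.

\begin{lemma}\label{triple}
The category $\mathrm{VMHS}(\PP)$ is tensor equivalent to the category of triples $(\bH,\omega,g)$, where $\bH\in\PP$, $\omega\in F^0A^1(W_{-1}\End\bH)$ and $g\in1+A^0(\End\bH)^{--}$ satisfy
\begin{equation}\label{eqs}
D\omega+\tfrac12[\omega,\omega]=0,\qquad \bar g=g^{-1},\qquad \bar\omega=g\omega g^{-1}-Dg\,g^{-1}.
\end{equation}
Morphisms of triples are morphisms in $\PP$ that commute with $\omega$ and $g$.

For each triple, $\omega^{0,0}$ is a real element of $\HH^1(\End\bH)$, and
\begin{equation}\label{shape}
\omega=\omega^{0,0}+D'(\log g)^{-1,\ast},\qquad \bar\omega=\omega^{0,0}-D''(\log g)^{\ast,-1}.
\end{equation}
Here $(\,\cdot\,)^{-1,\ast}$ is the sum of the components with first index $-1$, and $(\,\cdot\,)^{\ast,-1}$ is defined likewise.
\end{lemma}
\begin{proof}
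Given an $\R$-VMHS with flat connection $\nabla$, apply Deligne's splitting at each point and put $e^{-1}\nabla e=D+\omega$. Holomorphicity of ${\bf F}^\ast$ and transversality together say that $\omega\in F^0$. The last equation of \eqref{eqs} says that $\nabla$ is real.

Conversely, a triple gives the real flat connection $g^{1/2}(D+\omega)g^{-1/2}$ on $\bH$, with Hodge filtration $g^{1/2}{\bf F}_{sp}$. Its Deligne splitting is $g^{1/2}$. These two constructions are mutually inverse.

The components of $\omega$ have types $(P,Q)$ with $P\ge0$ and $P+Q\le0$. So those of $\bar\omega$ have $P\le0$, and the only one with $P=0$ has type $(0,0)$. Now consider
\[
\omega=g^{-1}\bar\omega g+g^{-1}Dg .
\]
All components of the right side have $P\le0$. Its part with $P=0$ is $\bar\omega^{0,0}+D'(\log g)^{-1,\ast}$, and the second summand has $Q<0$. This proves that $\omega^{0,0}$ is real, and it gives \eqref{shape}. The components of types $(1,0)$ and $(0,1)$ of the Maurer--Cartan equation give $D'\omega^{0,0}=D''\omega^{0,0}=0$.
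\end{proof}

\section{The Lie algebra $\uu$}\label{lie}
\subsection{Universal forms}
The category $\mathrm{VMHS}(\PP)$ is Tannakian, with fibre functor ${\bf E}\mapsto(Gr^{\bf W}{\bf E})_x$. The inclusion of $\PP$ and the functor $Gr^{\bf W}$ exhibit its group as $\tilde U\rtimes G$, with $\tilde U$ pro-unipotent. The Lie algebra $\ut=\prod_{n\ge1}\ut_{-n}$ of $\tilde U$ is a pro-object of $\PP$, graded by weight. Its fibre at any $y\in M$ consists of the tensor derivations of ${\bf E}\mapsto(Gr^{\bf W}{\bf E})_y$ that vanish on $\PP$ (see \cite[Section 8]{De2}).

The data $\omega$ and $\log g$ of Lemma \ref{triple} are natural, act as derivations on tensor products, and vanish on $\PP$. They therefore come from universal elements
\[
\omega\in F^0A^1(\ut),\qquad g\in\exp A^0(\ut)^{--},
\]
which satisfy \eqref{eqs} and \eqref{shape}.

\begin{lemma}\label{gen}
There is an isomorphism $\hh\cong\ut_{-1}$ which carries $\alpha$ to $\omega^{0,0}$.
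\end{lemma}
\begin{proof}
By \eqref{univ} there is a morphism $\hh\to\ut_{-1}$ carrying $\alpha$ to $\omega^{0,0}$. Let $\bH$ have weight $-1$. Since $G$ is pro-reductive, $\Hom(\ut_{-1},\bH)$ is the group of extensions of $\R$ by $\bH$ in $\mathrm{VMHS}(\PP)$. By Lemma \ref{triple}, these are exactly the triples $(\R\oplus\bH,\beta,1)$ with $\beta\in\HH^1(\bH)^{0,0}_\R$. So the induced map $\Hom(\ut_{-1},\bH)\to\Hom(\hh,\bH)$ is bijective.
\end{proof}

\begin{definition}
Let $\uu\subset\ut$ be the closed Lie subalgebra generated by $\ut_{-1}=\hh$.
\end{definition}

\subsection{The mixed Hodge structure}
There is a unique factorization
\begin{equation}\label{fact}
g=k\,g_0,\qquad Dg_0=0,\qquad p(\log k)=0,
\end{equation}
with both factors in $\exp A^0(\ut)^{--}$. Indeed, in each weight the Campbell--Hausdorff formula determines $\log k+\log g_0$ from the terms already found, and $p$ separates the two summands.

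The identity $g=\bar g^{-1}=\bigl(\Ad(\bar g_0^{-1})\bar k^{-1}\bigr)\bar g_0^{-1}$ is a second such factorization. Hence $\bar g_0=g_0^{-1}$. Put $\sigma=\Ad(g_0)$. Then \eqref{eqs} and \eqref{shape} give
\begin{gather}
\omega=\alpha+D'(\log k)^{-1,\ast},\qquad\bar\omega=\alpha-D''(\log k)^{\ast,-1},\label{k1}\\
\bar\omega=\Ad(k)\,\sigma(\omega)-Dk\,k^{-1},\qquad \bar k=\sigma^{-1}(k^{-1}),\label{k2}\\
D'D''(\log k)^{-1,\ast}=\tfrac12[\omega,\omega].\label{k3}
\end{gather}

\begin{proposition}\label{inu}
The forms $\omega$ and $\log k$ take values in $\uu_\C$, and $\sigma$ preserves $\uu_\C$. Moreover $\uu$ is a quotient of $\qq$.
\end{proposition}
\begin{proof}
Put $\bb_n=\uu+\ut_{\le-n}$. We omit complexifications from the notation. We show by induction on $n\ge2$ that $\log k$ takes values in $\bb_n$ and that $\sigma(\hh)\subset\bb_n$. For $n=2$ this is trivial, since $\bb_2=\ut$.

Assume it for $n$. Then $\sigma$ preserves the subalgebra $\bb_n$, and $\omega$ takes values in $\bb_n$ by \eqref{k1}. We have $[\bb_n,\bb_n]\subset\bb_{n+1}$. So the projection $\bb_n\to Q=\bb_n/\bb_{n+1}$ is a homomorphism onto an abelian Lie algebra.

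The part of $\bb_n$ of weight $\le-2$ is spanned by $[\uu,\uu]$ and $\ut_{\le-n}$. Applying $\sigma$ to an element of this part therefore does not change its image in $Q$.

Let $\kappa\in A^0(Q)$ and $\beta\in\HH^1(Q)$ be the images of $\log k$ and $\sigma(\alpha)$. Projecting \eqref{k2} to $Q$ and using \eqref{k1}, we get
\[
\beta=D'(\kappa-\kappa^{-1,\ast})+D''(\kappa-\kappa^{\ast,-1}).
\]
By Lemma \ref{liou}(2), $\beta=0$ and $\kappa-\kappa^{-1,\ast}$ is flat. Projecting \eqref{k3} gives $D'D''\kappa^{-1,\ast}=0$. So $\kappa$ is flat, and $\kappa=p(\kappa)=0$. The flat map $\hh\to Q$ induced by $\sigma$ kills $\alpha$, so it is zero. This completes the induction, and the first assertions follow because $\bigcap_n\bb_n=\uu$.

The weight $-2$ part of \eqref{k3} shows that $[\alpha,\alpha]$ is $D'D''$-exact in $\uu_{-2}$. So $\mathfrak r$ maps to zero in $\uu$.
\end{proof}

The pair $(\uu,\sigma)$ makes $\uu$ a Lie algebra in the pro-category of mixed Hodge $T$-modules. This is the mixed Hodge structure of Theorem \ref{main}. The graded Lie algebra $\uu$ and the form $\omega$ do not depend on $\mu$.

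\begin{remark}
By Lemma \ref{liou}, the equations \eqref{k1} and \eqref{k3} determine $\omega$ from $\alpha$, one weight at a time. This is the recursion by which \cite{K1} builds the complex $1$-minimal model.
\end{remark}

\section{Constructing VMHSs}\label{constr}
\subsection{Main construction}
Since $g_0$ normalizes $\uu_\C$, the element $a=g^{1/2}g_0^{-1/2}$ lies in $\exp A^0(\uu)$. Define
\[
\omega_\C=\sigma^{1/2}(\omega),\qquad\omega_\R=\Ad(a)\,\omega_\C-Da\,a^{-1}.
\]
Then $D+\omega_\R=g^{1/2}(D+\omega)g^{-1/2}$, which is real and flat by \eqref{eqs}. Also $\omega_\C$ lies in $F^0$ for the Hodge filtration $\sigma^{1/2}F_{sp}$ of $\uu$.

\begin{proof}[Proof of the equivalence in Theorem \ref{main}]
By Deligne's equivalence, a mixed Hodge $(T,\uu)$-representation is the same as a triple $(\bH_V,g_V,\Omega)$. Here $(\bH_V,g_V)$ is a mixed Hodge $T$-module, and $\Omega:\uu\to\End\bH_V$ is a Lie homomorphism and a morphism of pro-objects of $\PP$, such that
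\begin{equation}\label{compat}
\Omega\circ\sigma=\Ad(g_V)\circ\Omega .
\end{equation}

An object ${\bf E}$ of $\mathrm{VMHS}(\PP)$ gives such data. We take $\bH_V=Gr^{\bf W}{\bf E}$, and we let $g_V$ and $\Omega$ be the actions of $g_0$ and $\uu$. This is a tensor functor.

Conversely, given $(\bH_V,g_V,\Omega)$, consider
\begin{equation}\label{inverse}
\bigl(\bH_V,\ \Omega(\omega),\ \Omega(k)g_V\bigr),
\end{equation}
which is defined by Proposition \ref{inu}. Apply $\Omega$ to the Maurer--Cartan equation and to \eqref{k2}, and use \eqref{compat}. This shows that \eqref{inverse} satisfies \eqref{eqs}. So it is an $\R$-VMHS by Lemma \ref{triple}, and it depends functorially on the data.

Starting from ${\bf E}$, formula \eqref{inverse} returns the triple of ${\bf E}$, because $g=kg_0$.

Starting from $(\bH_V,g_V,\Omega)$, we have $p(\log\Omega(k))=0$. By the uniqueness of the factorization \eqref{fact}, $g_0$ acts on the variation \eqref{inverse} by $g_V$. The action of $\uu$ on this variation sends $\alpha$ to $\Omega(\omega)^{0,0}=\Omega(\alpha)$. By \eqref{univ} it agrees with $\Omega$ on $\hh$, and hence on $\uu$. So the two functors are mutually inverse.

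Finally, by the proof of Lemma \ref{triple}, the variation \eqref{inverse} has connection $D+\Omega(\omega_\R)$ and Hodge filtration $\Omega(a)g_V^{1/2}{\bf F}_{sp}=\Omega(a){\bf F}$.
\end{proof}

\subsection{The K\"ahler case}
The next proposition completes the proof of Theorem \ref{main}.

\begin{proposition}\label{kahler}
Let $M$ be K\"ahler. Suppose that $\PP$ consists of the constant variations, or is generated by them and a polarized $\R$-VHS with fibre $(V_0,S)$ and monodromy Zariski-dense in ${\rm Aut}(V_0,S)$. Then $T$ is trivial or ${\rm Aut}(V_0,S)$, respectively. Moreover $\qq$ is dual to the $1$-minimal model of \cite{K1}, and $\uu=\qq$.
\end{proposition}
\begin{proof}
In the second case, $T$ is reductive and acts faithfully on $V_0$. It has the same tensor invariants as the monodromy group, so it equals ${\rm Aut}(V_0,S)$.

In \cite[Section 6]{K1} the $1$-minimal model has generators $\V_1=\hh^\ast$, the kernel $\V_2$ of the cup product on $\bigwedge^2\V_1$, and
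\[
\V_n=\ker\bigl(d|_{\sum_{i+j=n}\V_i\wedge\V_j}\bigr)\qquad(n\ge3).
\]
The $DD^c$-Lemma gives $\V_2=\mathfrak r^\perp$. So the dual Lie algebra is $\qq$.

That paper gives $\qq$ a mixed Hodge structure whose associated graded is $\qq$. To each mixed Hodge $(T,\qq)$-representation $\Omega$ it attaches an $\R$-VMHS, whose connection form has weight $-1$ part $(Gr\,\Omega)(\alpha)$ \cite[Section 7]{K1}. Changing the splitting of ${\bf W}$ alters this part by an exact form. By Lemma \ref{liou}(2), it therefore equals the form $\omega^{0,0}$ of the variation. Hence $Gr\,\Omega$ factors through $\qq\to\uu$.

Now take for $\Omega$ the truncated enveloping algebras of the finite-dimensional quotients of $\qq$ in mixed Hodge $T$-modules, as in \cite[Section 8]{K1}. The kernels of the maps $Gr\,\Omega$ then have zero intersection. So $\qq\to\uu$ is injective.
\end{proof}

\subsection{Functoriality}
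Here $\PP$ consists of the constant variations, and we write $\uu(M)$ for $\uu$.

\begin{lemma}\label{funct}
Let $f:M'\to M$ be holomorphic, and use the measures $\mu'$ on $M'$ and $f_\ast\mu'$ on $M$. Then $f$ induces a homomorphism $\uu(M')\to\uu(M)$. It is a morphism of mixed Hodge structures, and it is dual to $f^\ast$ in weight $-1$. It is an isomorphism if $f$ is a modification.
\end{lemma}
\begin{proof}
Pull-back of variations gives a graded homomorphism $\ut(M')\to\ut(M)$. It carries the universal pair of $M'$ to $(f^\ast\omega,f^\ast g)$. By the choice of measures it respects the factorization \eqref{fact}. This proves the first assertions.

Let $f$ be a modification. Then $\pi_1(M')=\pi_1(M)$, and $f$ is an isomorphism over the complement of an analytic set $Z\subset M$ of codimension $\ge2$. The local systems of a unipotent variation over $M'$ therefore descend to $M$.

In a local flat frame on $M$, the Hodge filtration is a holomorphic map, defined off $Z$, to the affine space of filtrations that induce a fixed filtration on $Gr^W$. It extends over $Z$ by Hartogs' theorem. Transversality, and the compatibility of morphisms with ${\bf F}$, extend by continuity. So pull-back is an equivalence of categories, and $\ut(M')\cong\ut(M)$.
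\end{proof}

\section{Closed holomorphic $1$-forms}\label{forms}
\subsection{Summary of this section}
Suppose that a non-zero Hermitian combination of the forms $\sqrt{-1}\alpha_i\wedge\bar\alpha_j$ equals $\sqrt{-1}\partial\bar\partial f$. We want an arc through a maximum point of $f$ along which $f$ is subharmonic and not harmonic. The difficulty is that the local primitives of the $\alpha_i$ need not define an open map, and their level sets need not be compact. Subsections \ref{dom} and \ref{arcs} produce arcs near a suitable compact analytic set. Subsections \ref{gauss} and \ref{pf} find such a set inside the maximum locus.

We use Hironaka's resolution theorems and Remmert's proper mapping theorem without comment. Resolutions are taken over a neighbourhood of the compact set under consideration.

\subsection{Dominant components}\label{dom}
Let $\alpha_1,\dots,\alpha_a$ be closed holomorphic $1$-forms on a complex manifold, with local primitives $z=(z_1,\dots,z_a)$. Put $\psi=\alpha_1\wedge\dots\wedge\alpha_a$, with $\psi=1$ if $a=0$.

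An irreducible analytic subset is called {\em dominant} if $\psi$ does not restrict to zero on its regular part. By Sard's theorem applied to $z$, an irreducible set that contains a dominant one is dominant. Likewise, if one irreducible set maps onto another and the forms are pulled back, then the first is dominant exactly when the second is.

\begin{proposition}\label{pole}
Let $\varphi$ be a meromorphic function on a compact connected manifold $X$, with $\psi\wedge d\varphi\not\equiv0$. Then there is a dominant subset of $X$ at no point of which $\varphi$ is holomorphic.
\end{proposition}

\begin{lemma}\label{key}
On a manifold $U$, let $\beta$ be a closed holomorphic $1$-form, and let $t$ be a holomorphic function whose divisor has simple normal crossings. Assume that $\psi\wedge\beta\wedge dt\not\equiv0$ on every component of $U$. Let $\mathcal E$ be a non-empty finite set of compact dominant components of ${\rm div}(t)$, on each of which $\psi\wedge\beta$ restricts to zero. Then some component of ${\rm div}(t)$ outside $\mathcal E$ contains a dominant subset of a member of $\mathcal E$.
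\end{lemma}

\begin{proof}[Proof of both statements]
We use induction on the dimension $n$. Both statements are empty for $n=0$.

\smallskip
{\em The lemma in dimension $n$ implies the proposition in dimension $n$.}
After a modification, $\varphi$ is a morphism to $\mathbb P^1$ whose fibre over $\infty$ has simple normal crossings. Put $t=1/\varphi$ near this fibre. We show by induction on $j$ that some component of the fibre is dominant for $\alpha_1\wedge\dots\wedge\alpha_j$. This is clear for $j=0$.

Let $\mathcal E$ be the set of all such components for a given $j<a$. Suppose none of them is dominant for $\alpha_1\wedge\dots\wedge\alpha_{j+1}$. Then the lemma, with $\beta=\alpha_{j+1}$, gives a component outside $\mathcal E$ which is dominant for $\alpha_1\wedge\dots\wedge\alpha_j$. This is absurd. For $j=a$, the image of the component in $X$ is the required subset.

\smallskip
{\em The proposition in dimension $n-1$ implies the lemma in dimension $n$.}
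Let $E\in\mathcal E$ have multiplicity $m=m_E$. Let $E^\circ\subset E$ be the dense open set where $\psi|_E\ne0$ and no other component passes. Near a point of $E^\circ$ there are coordinates $(s,z,y)$ with $t=s^m$. Write
\[
\beta=du,\qquad u=\sum_j s^ju_j(z,y).
\]
Let $k=k_E$ be the least $j$ for which $u_j$ depends on $y$. Then $\psi\wedge\beta\wedge dt$ vanishes to order exactly $k+m-1$ along $E$. So $k$ is finite and depends only on $E$. Also $k\ge1$, because $\psi\wedge\beta|_E=0$.

Choose $E\in\mathcal E$ for which $\lambda_0=k_E/m_E$ is smallest.

\smallskip
{\em Step 1: $\Phi=u_k^m$ is a meromorphic function on $E$.}
There is a unique polynomial in $s$ of degree $<k$, with coefficients depending only on $z$, that agrees with $u$ to order $s^k$. The function $u_k$ is the leading coefficient of the remainder. So $u_k$ does not depend on the choice of $y$, or on the additive constants in $z$ and $u$. Changing $s$ multiplies it by an $m$-th root of unity. Thus $\Phi$ is well defined on $E^\circ$.

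Near any point of $E$, Cramer's rule gives a holomorphic vector field $\eta$ with all $\alpha_i(\eta)=0$ which is transverse to $E$ at its general points. Put $\xi=mt\eta/\eta(t)$. This is a meromorphic vector field, and at general points of $E$ it has the form $s\partial_s+s\sum b_i\partial_{y_i}$ with $b_i$ holomorphic. Hence
\[
\xi(\xi-1)\cdots(\xi-k+1)u=k!\,s^ku_k+O(s^{k+1}).
\]
So $(k!)^m\Phi$ is the restriction to $E$ of the meromorphic function
\[
\bigl(\xi(\xi-1)\cdots(\xi-k+1)u\bigr)^m/t^k .
\]

\smallskip
{\em Step 2: a pole of $\Phi$.}
Since $u_k$ depends on $y$, we have $\psi\wedge d\Phi\not\equiv0$ on $E$. The proposition gives a dominant subset $P\subset E$ at no point of which $\Phi$ is holomorphic. Let $E=E_1,\dots,E_r$ be the components of ${\rm div}(t)$ that contain $P$. Suppose that they all belong to $\mathcal E$. We derive a contradiction.

At a general point $o$ of $P$ there are coordinates $(s_1,\dots,s_r,z,y)$ with $t=\prod s_i^{m_i}$. Write $u=\sum_Is^Iu_I(z,y)$. Then
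\[
\psi\wedge\beta\wedge dt=t\,\psi\wedge\sum_Is^I\Bigl(d_yu_I+u_I\sum_iI_i\frac{ds_i}{s_i}\Bigr)\wedge\sum_im_i\frac{ds_i}{s_i}.
\]
This form has order $k_{E_i}+m_i-1$ along $E_i$.

Suppose $u_I$ depends on $y$. Then the coefficients of $\psi\wedge dy_j\wedge ds_i$ show that $I_i\ge k_{E_i}$ for every $i$. Suppose instead that $u_I\ne0$ and $I$ is not proportional to $(m_1,\dots,m_r)$. Then for each $i$ there is $j$ with $I_im_j\ne I_jm_i$, and the coefficient of $\psi\wedge ds_i\wedge ds_j$ gives the same bound.

By the choice of $E$, we have $k_{E_i}\ge\lambda_0m_i$. So near $o$,
\[
u=\sum_{\substack{I=\lambda(m_1,\dots,m_r)\\ \lambda<\lambda_0}}s^Iu_I(z)+O(|t|^{\lambda_0}).
\]
At points of $E^\circ$ near $o$, where $t=s^m$, the sum is a polynomial in $s$ of degree $<k$ whose coefficients depend only on $z$. Also $|t|^{\lambda_0}=|s|^k$. Hence $u_k$ is bounded near $o$, and $\Phi$ is holomorphic at $o$. This is the desired contradiction.
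\end{proof}

\subsection{Arcs in prescribed directions}\label{arcs}
\begin{lemma}\label{arc}
Let $U$ be a manifold carrying the forms $\alpha_1,\dots,\alpha_a$, and let $w:U\to\C^m$ be holomorphic, with $m\ge1$. Assume that $\psi\wedge dw_1\wedge\dots\wedge dw_m\not\equiv0$ on every component of $U$. Let $C\subset w^{-1}(0)$ be a compact analytic set which contains a dominant subset and satisfies:
\begin{itemize}
\item[$(\ast)$] if $N\subset w^{-1}(0)$ is an irreducible analytic set and $N\cap C$ contains a dominant subset, then $N\subset C$.
\end{itemize}
Let $O\subset\mathbb P^{m-1}$ be a non-empty open set. Then there is a holomorphic arc $\iota:(\C,0)\to U$ with $\iota(0)\in C$ and all $\iota^\ast\alpha_i=0$, such that $w\circ\iota$ is non-constant and takes values in a line belonging to $O$.
\end{lemma}
\begin{proof}
Condition $(\ast)$ survives shrinking $U$ around $C$. It also survives pull-back by a proper holomorphic map, because such a map sends irreducible analytic sets to irreducible analytic sets. We use induction on $m$.

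If $m=1$, then $C$ contains a dominant component of ${\rm div}(w)$, by $(\ast)$. At a general point of this component there are coordinates $(s,z,y)$ in which $w$ is a power of $s$. Take the $s$-axis.

Let $m\ge2$, and let $Z$ be the zero set of $\psi\wedge dw_1\wedge\dots\wedge dw_m$. Choose a non-zero linear form $t$ on $\C^m$ with two properties: $\mathbb P(\ker t)$ meets $O$, and $t\circ w$ vanishes identically on no component of $Z$ on which $w\not\equiv0$. The second property excludes only countably many proper linear subspaces of forms. After a linear change of coordinates, $t=w_1$.

Take a modification $U'\to U$ on which ${\rm div}(w_1)$ has simple normal crossings, and let $C'$ be the preimage of $C$. We claim that some component $H$ of ${\rm div}(w_1)$ contains a dominant subset of $C'$ but is not contained in $C'$.

Let $\mathcal E$ be the set of dominant components contained in $C'$. If $\mathcal E$ is empty, take any component containing a dominant subset of $C'$. Otherwise apply Lemma \ref{key} with $\beta=dw_2$. This proves the claim.

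By $(\ast)$, $w\not\equiv0$ on $H$. Let $H_0$ be an irreducible component of $\{w_1=0\}\subset U$ containing the image of $H$. It contains a dominant subset of $C$. By the choice of $t$, the hypersurface $H_0$ does not lie in $Z$. So $(z,w)$ is a submersion at its general points, and
\[
\psi\wedge dw_2\wedge\dots\wedge dw_m\not\equiv0\quad\text{on }H_0 .
\]
Now apply the induction hypothesis to a resolution of $H_0$, the preimage of $C$, and the open set $O\cap\mathbb P(\ker t)$.
\end{proof}

\subsection{Gauss maps}\label{gauss}
Let $X$ be a compact connected manifold with closed holomorphic $1$-forms $\alpha_1,\dots,\alpha_l$. Let $z$ denote their local primitives, with values in $\C^l$. The {\em rank} $r$ of $X$ is the generic rank of $dz$. The Gauss map
\[
\gamma(x)=dz(T_xX)\in{\rm Gr}(r,\C^l)
\]
is meromorphic. Assume that it is holomorphic, and put
\[
\Sigma=\gamma(X),\qquad L=\bigcap_{v\in\Sigma}v,\qquad w=z\bmod L .
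\]
The next lemma is modelled on Ueno's fibration of a subvariety of a torus \cite[Section 10]{Ue}. Here ``general'' means outside a proper analytic subset.

\begin{lemma}\label{ueno}
We have $\dim\Sigma=r-\dim L$. For general $v\in\Sigma$, every component $F$ of $\gamma^{-1}(v)$ is a compact manifold with the following properties.
\begin{enumerate}
\item $dz(T_xF)=L$ for general $x\in F$.
\item Near each point of $F$, $w$ is the composite of $\gamma$ with an embedding of a neighbourhood of $v$ in $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near a general point of $X$, the map $z$ is a submersion onto a submanifold $Y\subset\C^l$, and $\gamma$ factors through the Gauss map of $Y$. Where the Gauss map of a submanifold has constant rank, its fibres are open subsets of affine subspaces \cite[Section 2]{GH}. So for general $v$, the space $dz(T_xF)$ is generically equal to a fixed subspace $L_F$ of dimension $r-\dim\Sigma$.

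A linear combination of the $\alpha_i$ annihilates $L_F$ if and only if it vanishes on $F$. As $F$ is compact, this happens if and only if its periods on $F$ are zero. This condition is locally constant in $F$. The general $F$ form a connected smooth family, by the Stein factorization of $\gamma$. So $L_F$ is independent of $F$.

Since $L_F\subset v$ for general $v$, we get $L_F\subset L$. Conversely, $L$ is everywhere tangent to $Y$. So $Y$ is locally invariant under translation by $L$, and its Gauss map is constant along $L$. Thus $L_F=L$, which gives (1) and the dimension formula.

It follows that $w$ is locally a function of $\gamma$ near $F$, and that it has generic rank $r-\dim L=\dim\Sigma$. Hence some wedge product of $\dim\Sigma$ of the forms $dw_i$ is non-zero on $X$. For general $v$ it does not vanish identically along any $F$. This gives (2).
\end{proof}

\subsection{Proof of Theorem \ref{indep}}\label{pf}
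We use induction on $\dim M$; the case $\dim M=0$ is trivial. By taking real and imaginary parts, it is enough to rule out an equation
\[
\sqrt{-1}\,\partial\bar\partial f=\sqrt{-1}\sum q_{ij}\,\alpha_i\wedge\bar\alpha_j
\]
with $f$ real and $q=(q_{ij})$ a non-zero Hermitian form on $\C^l$. Changing signs if necessary, we may assume that $q$ is positive on some vector.

Let $K\subset M$ be the set where $f$ attains its maximum. At points of $K$ we have $\sqrt{-1}\partial\bar\partial f\le0$, so $dz$ is not surjective there. Hence the smallest analytic set $W$ containing $K$ is a proper subset of $M$.

\smallskip
{\em Step 1: the subspace $L$.}
Let $\nu:X_j\to M$ be resolutions of the irreducible components of $W$, chosen so that their Gauss maps $\gamma$ are holomorphic. The preimage of $K$ is Zariski-dense in each $X_j$.

Let $X_1$ have the largest rank $r$, and let $\Sigma$ and $L$ be attached to it as in Subsection \ref{gauss}. Call $X_j$ {\em good} if it has rank $r$ and $\gamma(X_j)=\Sigma$. Lemma \ref{ueno} applies to every good $X_j$, with the same $L$.

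A component $F$ of a general fibre of $\gamma$ has dimension less than $\dim M$. By Lemma \ref{ueno}(1) and the induction hypothesis applied to $F$, we get
\[
q|_L=0 .
\]
So $f$ is pluriharmonic, and hence constant, on every such $F$.

A $q$-positive vector does not lie in $L$. We may therefore choose linear coordinates $(z_1,\dots,z_a,w_1,\dots,w_m)$ on $\C^l$ such that $L=\{w=0\}$ and the subspace $\{z_1=\dots=z_a=0\}$ contains a $q$-positive vector. From now on, dominance refers to $\psi=dz_1\wedge\dots\wedge dz_a$.

\smallskip
{\em Step 2: the compact set $C$.}
Consider the irreducible components of the spaces $X_j\times_MX_{j'}$, with $X_j$ good and $j'$ arbitrary. There are finitely many. Let $R$ run over resolutions of them, with projections $p_1$ and $p_2$.

Choose a smooth point $v\in\Sigma$ such that:
\begin{itemize}
\item Lemma \ref{ueno} holds at $v$ for every good $X_j$;
\item $v$ is not a critical value of any of the maps $\gamma p_1:R\to\Sigma$;
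\item the fibre $\gamma^{-1}(v)\subset X_1$ meets $\nu^{-1}(K)$.
\end{itemize}
The first two conditions exclude a proper analytic subset of $\Sigma$. The third can then be met by Zariski density.

Let $C$ be the union of the sets $\nu(F)$, where $F$ runs over those components of $\gamma^{-1}(v)$, in the good $X_j$, on which $f=\max f$. Then $C\subset K$ is a non-empty compact analytic set, and each $\nu(F)$ is dominant.

The forms $dw_i$ vanish on $C$. Their local primitives that vanish on $C$ patch together to a holomorphic map $w:U\to\C^m$ on a neighbourhood $U$ of $C$.

\smallskip
{\em Step 3: $C$ satisfies $(\ast)$.}
Let $N\subset w^{-1}(0)$ be irreducible, and let $P\subset N\cap C$ be dominant. Then $P\subset\nu(F)$ for one of the above components $F\subset X_j$.

Since $q|_L=0$, the function $f$ is pluriharmonic on $N$. It attains its maximum on $P$. Hence $N\subset K\subset W$. So $N$ is the image of an irreducible analytic subset $\hat N$ of $\nu^{-1}(U)\cap X_{j'}$, for some $j'$.

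Choose an irreducible subset of $F\times_M\hat N$ that maps onto $P$. Lift it to an irreducible subset $\hat P$ of one of the manifolds $R$. Then $\hat P$ is dominant and lies in the smooth fibre of $\gamma p_1$ over $v$.

At a point of this fibre where $\psi$ restricts non-trivially to it, the map $(z_1,\dots,z_a,\gamma p_1)$ has rank $a+\dim\Sigma=r$. By Lemma \ref{ueno}(2), $R$ has rank $r$.

By the maximality of $r$, the manifold $X_{j'}$ also has rank $r$. Near a general point of $R$ and its two images, the manifolds $R$, $X_j$ and $X_{j'}$ have the same $r$-dimensional image in $\C^l$. Therefore $\gamma p_1=\gamma p_2$ on $R$, and $X_{j'}$ is good.

It follows that $\hat N$ contains $p_2(\hat P)\subset\gamma^{-1}(v)$. Now $w$ is constant on $\hat N$. So Lemma \ref{ueno}(2) and the irreducibility of $\hat N$ show that $\hat N$ lies in one component of $\gamma^{-1}(v)$. On this component $f=\max f$. Thus $N\subset C$.

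\smallskip
{\em Step 4: conclusion.}
Let $O$ be the set of $q$-positive lines in $\{z_1=\dots=z_a=0\}=\C^m$. Lemma \ref{arc} gives an arc $\iota$ through a point of $K$, along which $z$ moves non-trivially in a $q$-positive line. So $f\circ\iota$ is subharmonic and not harmonic. It also has a maximum at $0$, which contradicts the maximum principle. \qed

\section{Unipotent VMHS}\label{unip}
\subsection{The algebraic reduction}
By \cite[Section 3]{Ue}, there are a smooth modification $M'\to M$ and a holomorphic surjection $\pi:M'\to B$, with connected fibres, onto a projective manifold $B$. Every meromorphic function on $M'$ comes from $B$.

Let $\alpha_1,\dots,\alpha_l$ be a basis of a complement to $\pi^\ast H^0(B,\Omega^1_B)$ in the space of closed holomorphic $1$-forms on $M'$. Let $\V'$ be the span of their real and imaginary parts. Then
\[
\V_1(M')=\V_1(B)\oplus\V' .
\]
Also $\V_1(M')=\V_1(M)$, by Hartogs' theorem. Let $B^\circ\subset B$ be the set of regular values of $\pi$.

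\begin{lemma}\label{fibre}
The form $\alpha_1\wedge\dots\wedge\alpha_l$ is non-zero on the general fibre of $\pi$.
\end{lemma}
\begin{proof}
Otherwise, take the least $k$ for which $\alpha_1\wedge\dots\wedge\alpha_k$ vanishes on the general fibre. Then $\alpha_k=\sum_{i<k}\varphi_i\alpha_i$ along the fibres. By Cramer's rule the $\varphi_i$ are meromorphic on $M'$, so they come from $B$.

On a general fibre, the cohomology classes of $\alpha_1,\dots,\alpha_{k-1}$ are linearly independent. The classes of all the $\alpha_i$ are locally constant over $B^\circ$. So the $\varphi_i$ are constants. Hence $\alpha_k-\sum\varphi_i\alpha_i$ equals $\pi^\ast\beta$ over $B^\circ$, for a holomorphic form $\beta$ on $B^\circ$.

Near a general point of a divisor in $B\setminus B^\circ$, there is a holomorphic map $s$ from a polydisc to $M'$ with $\pi s(x)=(x_1^e,x_2,\dots)$. The form $(\pi s)^\ast\beta$ is holomorphic on the polydisc, so $\beta$ extends over that point. By Hartogs' theorem it extends to $B$. This contradicts the choice of the $\alpha_i$.
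\end{proof}

\begin{proposition}\label{product}
We have $\V_2(M')=\V_2(B)$. Hence $\qq(M')=\qq(B)\times(\V')^\ast$, and the second factor is abelian.
\end{proposition}
\begin{proof}
The inclusion $\V_2(B)\subset\V_2(M')$ is clear. Conversely, let $\xi\in\V_2(M')$ have product $\sqrt{-1}\partial\bar\partial f$.

The $(2,0)$-part of the product vanishes. By Lemma \ref{fibre}, at a general point the $\alpha_i$ are linearly independent modulo $\pi^\ast T^\ast B$. So the $(2,0)$-part of $\xi$ involves no $\alpha_i$. The same holds for the $(0,2)$-part, by conjugation.

Write the $(1,1)$-part of $\xi$ as
\[
\sqrt{-1}\sum q_{ij}\,\alpha_i\wedge\bar\alpha_j+\sum(\beta_i\wedge\bar\alpha_i+\bar\beta_i\wedge\alpha_i)+\xi_B ,
\]
where the $\beta_i$ and $\xi_B$ come from $B$. Restricting to a general fibre and applying Theorem \ref{indep} gives $q_{ij}=0$.

Then $f$ is pluriharmonic, hence constant, on every fibre. So $f=\pi^\ast f_0$, with $f_0$ continuous on $B$ and smooth on $B^\circ$. Contracting with vertical vectors and using Lemma \ref{fibre} again, we get $\beta_i=0$.

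Thus $\xi\in\bigwedge^2\V_1(B)$, and its product equals $\sqrt{-1}\partial\bar\partial f_0$ on $B^\circ$. Locally, $f_0$ differs from a smooth potential of this product by a continuous function which is pluriharmonic off an analytic set. Such a function is pluriharmonic. So $f_0$ is smooth, and $\xi\in\V_2(B)$.
\end{proof}

\subsection{Proof of Theorem (Prototype)}
Choose a probability measure on $M'$, and push it forward to $M$ and to $B$. Lemma \ref{funct} and the projection $\uu(M')\to\V_1(M')^\ast\to(\V')^\ast$ give homomorphisms
\[
\qq(M')\longrightarrow\uu(M')\longrightarrow\uu(B)\times(\V')^\ast .
\]
The first is surjective by Proposition \ref{inu}. The second is a morphism of mixed Hodge structures.

Since $B$ is projective, $\uu(B)=\qq(B)$ by Proposition \ref{kahler}. The composite is therefore the isomorphism of Proposition \ref{product}. So both arrows are isomorphisms.

Relations pull back, so $\V_2(M)\subset\V_2(M')$. We obtain surjections
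\[
\qq(M')\longrightarrow\qq(M)\longrightarrow\uu(M).
\]
Their composite is an isomorphism, because $\uu(M')\cong\uu(M)$ by Lemma \ref{funct}. Hence $\uu(M)=\qq(M)$. This equality does not involve the measure, so Theorem \ref{main} gives (1).

We have also shown that $\uu(M)\cong\uu(B)\times(\V')^\ast$, as Lie algebras with mixed Hodge structures. The K\"unneth formula gives $\qq(B\times J)=\qq(B)\times H_1(J,\R)$. So, for a product measure, the same argument gives
\[
\uu(B\times J)\cong\uu(B)\times H_1(J,\R).
\]
The real Hodge structures $(\V')^\ast$ and $H_1(J,\R)$ both have dimension $2l$ and types $(-1,0)$ and $(0,-1)$, so they are isomorphic. Now (2) follows from (1). \qed

\begin{proof}[Proof of Corollary \ref{algzero}]
Here $B$ is a point, so $\qq$ is abelian. The connection $d+\Omega(\omega_\R)$ therefore has abelian holonomy.
\end{proof}

\subsection{Examples}
\begin{example}\label{kod}
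On a primary Kodaira surface, the closed holomorphic $1$-forms are spanned by one form $\alpha_1$. The form $\alpha_1\wedge\bar\alpha_1$ is $d$-exact but not $dd^c$-exact. So $\qq=\R^2$. The Malcev Lie algebra of the fundamental group is the product of $\R$ with the three-dimensional Heisenberg algebra. Thus the $1$-minimal model of the de Rham complex does not govern the unipotent $\R$-VMHSs.
\end{example}

\begin{example}\label{irr}
Let $M$ be the nilmanifold with an invariant coframe $e^1,\dots,e^6$ such that $e^1,\dots,e^5$ form a basis of $H^1(M,\mathbb Z)$ and $de^6=e^1\wedge e^2$. The $(1,0)$-forms
\[
e^1+\sqrt{-1}\,e^2,\qquad e^3+\sqrt{-1}\,(e^4+\sqrt2\,e^5),\qquad e^5+\sqrt{-1}\,e^6
\]
define an integrable complex structure. The space $\V_1$ has even dimension and injects into $H^1(M,\R)$. Hence
\[
\V_1=\langle e^1,\ e^2,\ e^3,\ e^4+\sqrt2\,e^5\rangle .
\]
This subspace is not rational, so it is not pulled back from a complex torus by a holomorphic map. Theorem \ref{indep} gives $\qq=\R^4$. So $M$ has the same category of unipotent $\R$-VMHSs as an abelian surface.
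\end{example}

\begin{example}\label{inoue}
An Inoue surface of type $S_M$ is a quotient of $\mathbb H\times\C$ by a group that acts on the upper half-plane $\mathbb H$ through a dilation and real translations. The projection to $\mathbb H$ is the period map of a polarized $\R$-VHS of weight $1$. The Zariski closure of its monodromy is a Borel subgroup of $SL_2(\R)$, which is not reductive. Theorem \ref{main} applies to the category generated by this variation, with $T=SL_2$.
\end{example}

\end{document}
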